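\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\infl}{\operatorname{inf}}
\newcommand{\err}{\mathrm{err}}

\title{Submodular Sparsification within a\\ Doubly Logarithmic Factor of Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many terms of a sum $F=\sum_{i=1}^m f_i$ of nonnegative submodular functions on $[n]$ must be kept to preserve every value $F(S)$ within a factor $1\pm\eps$. We prove that $O(n^2\log\log n/\eps^2)$ reweighted terms always suffice, improving the bound $O(n^2\log n/\eps^2)$ of Bao, Cai, Chen, He, and Zhang~\cite{BCCHZ}. We also raise the lower bound from $\Omega(n^2/\eps)$ to $\Omega(n^2/\eps^2)$, so the optimal size is determined up to a factor $O(\log\log n)$. For directed hypergraph cuts we obtain the tight bound $O(n^2/\eps^2)$, and for monotone or symmetric components the tight bound $O(n/\eps^2)$. Unlike the construction of~\cite{BCCHZ}, ours do not run in polynomial time.

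The general bound is proved by partial coloring. We reduce it to the task of sketching a measure on queries, and solve that task with random tests on ordered pairs of elements. A matrix certificate for directed block min-cuts shows that the tests can be decoded, and a telescoping entropy inequality lets one family of tests serve many levels of accuracy for the price of one.
\end{abstract}

\section{Introduction}

Sparsification replaces a long sum by a short reweighted subsum that takes nearly the same value on every query. Its first bounds usually come from independent sampling and carry a logarithmic overhead, and removing the overhead takes a different method. For graph cuts, the $O(n\log n/\eps^2)$ edges of Bencz\'ur and Karger~\cite{BK} were reduced to $O(n/\eps^2)$ by Batson, Spielman, and Srivastava~\cite{BSS}. For $\ell_1$ norms, the logarithm in Talagrand's bound~\cite{Tal} was removed only recently, by Reis and Rothvoss~\cite{RR26}.

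This paper concerns the same overhead for submodular functions. A function $f:2^{[n]}\to\R_{\ge0}$ is \emph{submodular} if $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T$. An \emph{$\eps$-sparsifier} of a sum $F=\sum_{i=1}^mf_i$ of such functions is a vector $w\in\R_{\ge0}^m$ with
\begin{equation}\label{eq:def}
 \Bigl|\sum_{i=1}^m w_if_i(S)-F(S)\Bigr|\le\eps F(S)\qquad\forall S\subseteq[n].
\end{equation}
Its \emph{size} is the number of nonzero weights. Kenneth and Krauthgamer~\cite{KK} proved that size $O(n^3/\eps^2)$ suffices and conjectured a quadratic bound. Bao, Cai, Chen, He, and Zhang~\cite{BCCHZ} obtained $O(n^2\log n/\eps^2)$ by importance sampling. To our knowledge this is the best previous upper bound, and the best previous lower bound is $\Omega(n^2/\eps)$~\cite{OST}. A sharper analysis of sampling cannot remove the logarithm.

\begin{example}[Parallel directed edges]
Take the $n^2/4$ directed edges from one half of $[n]$ to the other, and let the components be $n$ copies of the cut function of each edge. Each edge is the only one cut by some query, so a copy of each must survive. If components are sampled independently, with equal probabilities for identical components, this requires expected size $\Omega(n^2\log n)$.
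\end{example}

Two questions remain. \emph{Do smaller sparsifiers exist than sampling can find? And is the right dependence on the error $1/\eps$ or $1/\eps^2$?}

\subsection{Main results}

Our main theorem reduces the overhead exponentially.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{inf:main}
Every sum of nonnegative submodular functions on $[n]$ has an $\eps$-sparsifier of size $O(n^2\log\log n/\eps^2)$.
\end{theorem}

The theorem assumes neither symmetry nor monotonicity, and the size does not depend on $m$ or on the range of the values. It has two limitations. It stops short of $O(n^2/\eps^2)$, and it improves only the size in~\cite{BCCHZ}: the construction uses a separation oracle that we can implement only by inspecting all $2^n$ queries.

The second theorem shows that $\log\log n$ is the whole remaining gap. It also shows that the bound $O(nk\log n/\eps^2)$ of~\cite{BCCHZ} for queries of size at most $k$ has the right dependence on $\eps$.

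\begin{theorem}[Informal version of Theorem~\ref{thm:lower}]
Unless $\eps$ is exponentially small, size $\Omega(n^2/\eps^2)$ is necessary. If~\eqref{eq:def} is required only for $|S|\le k$, size $\Omega(nk/\eps^2)$ is necessary.
\end{theorem}

\paragraph{Tight bounds for structured families.}
The cut function of a directed hyperedge $(H,T)$ is $\one[S\cap H\ne\varnothing,\ T\not\subseteq S]$. For these functions, and for two other classes, a short extension of~\cite{RR26} removes the overhead entirely.

\begin{theorem}[Informal version of Theorem~\ref{thm:special}]\label{inf:special}
Size $O(n^2/\eps^2)$ suffices if every component is the cut function of a weighted directed hypergraph. Size $O(n/\eps^2)$ suffices if every component is monotone, or if every component is symmetric.
\end{theorem}

\subsection{Techniques}

\begin{itemize}[leftmargin=*]
\item \textbf{Sketching the dual.} We reduce sparsification to a one-sided linear program whose dual variable is a measure on queries. We bound its value by compressing a Poisson sample from that measure.
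\item \textbf{Matrix certificates.} We spread each block min-cut value over ordered pairs of elements, so that the sum of the column maxima is a lower bound on \emph{every} query (Lemma~\ref{lem:cert}). This controls both the sampling error of the sketch and the interference between queries.
\item \textbf{Chaining with identically distributed tests.} If all levels of a chain are decoded from tests with one common distribution, their information costs telescope (Lemma~\ref{lem:chain}).
\end{itemize}

\subsection{Related work}

\paragraph{Submodular sparsification.}
Rafiey and Yoshida~\cite{RY} introduced the problem. Size $\widetilde O(n/\eps^2)$ was known for symmetric~\cite{JLLS} and monotone~\cite{KPS} components, and size $\widetilde O(n^2/\eps^2)$ for directed hypergraphs~\cite{OST}. The closest work is~\cite{BCCHZ}. From it we take directed block min-cuts, their basic properties, and the idea of splitting a query into nonnegative increments by thresholding coordinate influences. Our influences are defined differently, from a dual solution.

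\paragraph{Sparsification by partial coloring.}
Reis and Rothvoss~\cite{RR26} prove a one-sided estimate, symmetrize it by convexity, and iterate partial colorings. Basu, Kothari, Meka, and Tudose~\cite{BKMT} use this scheme for abelian Cayley graphs. We follow it as well: Lemma~\ref{lem:reduction} is a variant of the symmetrization step, and Theorem~\ref{inf:special} adds only a classical fact about mixed volumes to~\cite{RR26}. Their one-sided estimate uses central symmetry, which general base polytopes lack. Replacing it is the main work here.

\paragraph{Information-theoretic tools.}
Bounding a correlation by mutual information is due to Russo and Zou~\cite{RZ}, and chaining such bounds to Asadi, Abbe, and Verd\'u~\cite{AAV}. The telescoping in Lemma~\ref{lem:chain} is an approximate form of the entropy inequality for priority encoding transmission~\cite{PET}. Comparing a sample with a draw from its posterior is a standard device; see, e.g.,~\cite{MNSZ}.

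\subsection{Discussion}

\begin{enumerate}[leftmargin=*]
\item \textbf{The last factor.} Is $O(n^2/\eps^2)$ always achievable? We lose $\log\log n$ only in the entropy of the tests (Lemma~\ref{lem:entropy}).
\item \textbf{Efficiency.} Can size $o(n^2\log n)$ be reached in polynomial time for fixed $\eps$?
\item \textbf{Cardinality constraints.} Can the factor $\log n$ in $O(nk\log n/\eps^2)$ be reduced for small $k$?
\end{enumerate}

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the main proof and Section~\ref{sec:prelim} collects tools. Section~\ref{sec:main} proves Theorem~\ref{inf:main}. Sections~\ref{sec:special} and~\ref{sec:lower} treat structured families and lower bounds.

\section{Overview}\label{sec:overview}

\paragraph{The dual problem.}
Let $x$ be uniform in $[-1,1]^m$. An adversary sees $x$ and picks a measure $\lambda_x$ on queries under which every $f_i$ has integral at most $1$. If the expected correlation between $x$ and these $m$ integrals is always at most $\sqrt{\Lambda m}$, then sparsifiers of size $O(\Lambda/\eps^2)$ exist. Roughly, such a bound holds if the integrals can be estimated from a sketch of $\Lambda$ bits.

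\paragraph{Forgetting the grouping.}
Listing sampled queries costs $\log n$ bits per element. Instead, we let queries arrive at random times and use tests of the form ``did a query with $u\in S$ and $v\notin S$ arrive in this time window?'' The windows are chosen so that an answer is positive with probability about $1/\operatorname{polylog}n$. A positive answer then costs $O(\log\log n)$ bits, but it does not say which query caused it.

\paragraph{Decoding.}
We also list a $1/\log^2n$ fraction of the elements of each query, with its arrival time. Fix a component $f$. Usually at most one arriving query matters to $f$. Either the listed elements reveal its time, or its value is carried by $\operatorname{polylog}n$ elements and its exact time is not needed. In both cases the matrix certificate shows that other queries can explain only a negligible part of the positive answers. Testing at rate $\sigma$ then determines the value up to $O(1/\sigma)$, which is what the chaining needs.

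\section{Preliminaries}\label{sec:prelim}

All implied constants are absolute. Write $\bar S=[n]\setminus S$, and $\lambda(g)=\sum_S\lambda(S)g(S)$ for a measure $\lambda$ on subsets. Inequalities between functions are pointwise. We call $f$ \emph{normalized} if $f(\varnothing)=f([n])=0$.

\paragraph{Directed block min-cuts.}
A \emph{rectangle} is a pair $R=(A,B)$ of disjoint subsets of $[n]$. Its \emph{elements} are its \emph{rows} $u\in A$ and its \emph{columns} $v\in B$, and its \emph{cells} are the pairs in $A\times B$. For $X\subseteq[n]$, let $R\cap X=(A\cap X,B\cap X)$. Following~\cite{BCCHZ}, put
\[
 f^\to(R)=f^\to(A,B)=\min\{f(T):A\subseteq T\subseteq[n]\setminus B\}.
\]

\begin{lemma}[\cite{BCCHZ}]\label{lem:block}
Let $f$ be normalized, nonnegative, and submodular. Then $f^\to$ is monotone and submodular in each argument, and vanishes if either argument is empty. For $A'\subseteq A$ and $B'\subseteq B$,
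\begin{align}
 f^\to(A',B)-f^\to(A',B')&\le f^\to(A,B)-f^\to(A,B'),\label{eq:cross}\\
 f^\to(A,B)-f^\to(A',B')&\le f^\to(A\setminus A',B)+f^\to(A,B\setminus B').\label{eq:residual}
\end{align}
\end{lemma}

A \emph{base} of a monotone submodular $g:2^B\to\R$ with $g(\varnothing)=0$ is a vector $\beta\ge0$ with $\beta(B')\le g(B')$ for all $B'\subseteq B$ and $\beta(B)=g(B)$. Every nonnegative vector satisfying the inequalities lies below a base. The bases are the convex combinations of the \emph{greedy vectors} $\bigl(g(B_{\preceq v})-g(B_{\prec v})\bigr)_{v\in B}$, where $\prec$ is an order on $B$~\cite{Fuj}.

\paragraph{Entropy and Poisson processes.}
We use $H(U)\le\E\log(1/q(U))$, valid for any distribution $q$. We also use the Mecke formula: for a Poisson process $\Pi$, the expectation of $\sum_{\pi\in\Pi}G(\pi,\Pi\setminus\{\pi\})$ is the integral of $\E\,G(\pi,\Pi)$ against the intensity.

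\begin{lemma}\label{lem:info}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $x$ is uniform in $[-1,1]^m$, $U$ is discrete, and $\phi(U)\in\R^m$, then $\E\langle x,\phi(U)\rangle\le\sqrt{2I(x;U)\,\E\|\phi(U)\|_2^2}$.
\item For $L\ge1$, a random list of expected length $s$ over an alphabet of size $2^{O(L)}$ has entropy $O(Ls+2^{-L})$.
\end{enumerate}
\end{lemma}

Appendix~\ref{sec:omitted} proves Lemmas~\ref{lem:block} and~\ref{lem:info}.

\paragraph{Partial coloring.}
We use the following result of~\cite{RR23}, in the form stated in~\cite{RR26}.

\begin{theorem}\label{thm:coloring}
For each $c>0$ there is $s>0$ such that, for every symmetric convex body $\mathcal K\subseteq[-1,1]^m$ of volume at least $c^m$, some $y\in s\mathcal K\cap[-1,1]^m$ has at least $m/2$ coordinates in $\{-1,1\}$.
\end{theorem}

\section{Sparsification of General Submodular Functions}\label{sec:main}

\begin{theorem}\label{thm:main}
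Let $n\ge4$ and $\eps\in(0,1)$, and let $f_1,\dots,f_m:2^{[n]}\to\R_{\ge0}$ be submodular. Then $\sum_if_i$ has an $\eps$-sparsifier of size $O(\eps^{-2}n^2\log\log n)$.
\end{theorem}

By Appendix~\ref{sec:pre}, we may assume that all components are normalized. For $x\in\R^m$, define the \emph{deficit}
\begin{equation}\label{eq:dual}
\begin{aligned}
 \df(x)&=\min\Bigl\{\|c\|_1:\ c\ge0,\ \sum_ix_if_i\le\sum_ic_if_i\Bigr\}\\
 &=\max\Bigl\{\sum_ix_i\lambda(f_i):\ \lambda\ge0,\ \lambda(f_i)\le1\text{ for all }i\Bigr\}.
\end{aligned}
\end{equation}
The equality is linear programming duality. From now on $x$ is uniform in $[-1,1]^m$.

Section~\ref{sec:reduction} reduces the theorem to a bound on $\E\df(x)$. Section~\ref{sec:cert} splits the deficit into scales, and Section~\ref{sec:chain} proves the chaining lemma. Section~\ref{sec:sketch} defines the sketch and proves the theorem from a decoding lemma, which is established in Section~\ref{sec:decode}.

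\subsection{From deficits to sparsifiers}\label{sec:reduction}

\begin{lemma}\label{lem:reduction}
Let $\mathcal F$ be a class of nonnegative set functions that is closed under positive scaling. Suppose $\E\df(x)\le\sqrt{\Lambda m}$ for all $m$ and all $f_1,\dots,f_m\in\mathcal F$. Then every sum of members of $\mathcal F$ has an $\eps$-sparsifier of size $O(\Lambda/\eps^2)$.
\end{lemma}

\begin{proof}
Put $\delta=\sqrt{\Lambda/m}$. For $u,d\in\R^m_{\ge0}$, let
\[
 \mathcal K(u,d)=\Bigl\{y:\ |y_i|\le d_i\ \forall i,\ \ \Bigl|\sum_iy_if_i\Bigr|\le\sum_iu_if_i\Bigr\},
 \qquad \Phi(u,d)=\vol(\mathcal K(u,d))^{1/m}.
\]

\smallskip\noindent\textbf{Step 1: A large body for every box.}
Fix $d>0$ and apply the hypothesis to the functions $d_if_i$. With probability at least $1/2$, we have $\df(x)+\df(-x)\le4\delta m$. In that event, add the two minimizers and round each coordinate up to a multiple of $\delta$. This gives $c\in\delta\mathbb Z_{\ge0}^m$ with $\|c\|_1\le5\delta m$ and $d\circ x\in\mathcal K(d\circ c,d)$, where $\circ$ is the coordinatewise product. There are $\binom{6m}{m}\le64^m$ such vectors $c$. Hence one of them satisfies
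\begin{equation}\label{eq:box}
 \Phi(d\circ c,d)\ge\frac1{64}\Bigl(\prod_id_i\Bigr)^{1/m}.
\end{equation}

\smallskip\noindent\textbf{Step 2: Making the error uniform.}
The function $\Phi$ is nonnegative and $1$-homogeneous. It is concave by the Brunn--Minkowski inequality. Let $\Phi_0=\Phi(\delta\one,\one)>0$, and let $(p,q)$ be a supergradient at $(\delta\one,\one)$. By homogeneity, $\Phi(u,d)\le\langle p,u\rangle+\langle q,d\rangle$ everywhere and $\Phi_0=\sum_i(\delta p_i+q_i)$. In particular $p,q\ge0$.

Choose $d_i=1/(\delta p_i+q_i+\Phi_0/m)$. The left side of~\eqref{eq:box} is then at most $\|c\|_1/\delta+m\le6m$. By the AM--GM inequality, the right side is at least $m/(128\Phi_0)$. Thus $\Phi_0\ge1/768$.

\smallskip\noindent\textbf{Step 3: Iteration.}
Apply Theorem~\ref{thm:coloring} to $\mathcal K(\delta\one,\one)$. After possibly negating $y$, at least $m/4$ coordinates equal $-1$. The weights $1+y_i$ form an $O(\sqrt{\Lambda/m})$-sparsifier of size at most $3m/4$. Repeat on the reweighted survivors while more than $C\Lambda/\eps^2$ remain. The error bounds increase geometrically, so their sum is $O(\eps/\sqrt C)$. A large constant $C$ completes the proof.
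\end{proof}

\subsection{Certificates, influences, and scales}\label{sec:cert}

\begin{lemma}[Matrix certificate]\label{lem:cert}
Let $f$ be normalized, nonnegative, and submodular, and let $(A,B)$ be a rectangle. There is $\gamma\in\R_{\ge0}^{A\times B}$ whose column sums form a base $\beta$ of $f^\to(A,\cdot)$ on $B$, and such that
\begin{equation}\label{eq:cert}
 \sum_{v\in B\setminus T}\ \max_{u\in A\cap T}\gamma_{uv}\le f(T)\qquad\forall T\subseteq[n].
\end{equation}
An empty maximum is zero.
\end{lemma}

\begin{proof}
For an order $\prec$ on $B$, put $\gamma^\prec_{uv}=f^\to(u,B_{\preceq v})-f^\to(u,B_{\prec v})$. Fix $T$. For $u\in A\cap T$, inequality~\eqref{eq:cross} bounds $\gamma^\prec_{uv}$ by the $v$th entry of the greedy vector of $f^\to(A\cap T,\cdot)$. The sum of those entries over $B\setminus T$ is at most $f^\to(A\cap T,B\setminus T)\le f(T)$. So $\gamma^\prec$ satisfies~\eqref{eq:cert}. This property survives taking convex combinations and decreasing entries.

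The column sums of $\gamma^\prec$ form the greedy vector of $g=\sum_{u\in A}f^\to(u,\cdot)$. Let $\beta$ be any base of $f^\to(A,\cdot)$. Since $f^\to(A,\cdot)\le g$, it lies below a base of $g$. Hence some convex combination of the $\gamma^\prec$ has column sums at least $\beta$. Scale its columns down to make the sums equal to $\beta$.
\end{proof}

We call $\gamma$ a \emph{column certificate}. Applying the lemma to $T\mapsto f(\bar T)$ gives a \emph{row certificate}, with the roles of rows and columns exchanged; its row sums form a base $\alpha$ of $f^\to(\cdot,B)$. The base inequalities and~\eqref{eq:cross} give, for $A'\subseteq A$ and $B'\subseteq B$,
\begin{equation}\label{eq:loss}
 f^\to(A,B)-f^\to(A',B')\le\alpha(A\setminus A')+\beta(B\setminus B').
\end{equation}

\paragraph{Influences.}
Restrict the maximization in~\eqref{eq:dual} to measures on sets with $F(S)>0$. The feasible region is then a polytope. Let $\lambda_x$ be its first optimal vertex in a fixed order, and put
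\[
 \mu=\E\lambda_x,\qquad z_{uv}=\mu\{S:u\in S,\ v\notin S\}.
\]
Thus $\mu(f_i)\le1$. We consider only sets $S$ with $\mu(S)>0$ and subrectangles of $(S,\bar S)$, so all their cells $e$ have $z_e>0$.

For a column certificate of a component $f$, let $c_v=\max_u\gamma_{uv}z_{uv}$. Keep one maximizing entry per column in~\eqref{eq:cert} and integrate against $\mu$. This gives
\begin{equation}\label{eq:cv}
 \sum_{v\in B}c_v\le1.
\end{equation}
By~\eqref{eq:cert} and~\eqref{eq:cv}, every entry of a row or column certificate satisfies
\begin{equation}\label{eq:entry}
 \gamma_{uv}\le\min\{f^\to(u,v),\,1/z_{uv}\}.
\end{equation}
Since $\beta_v\le c_v\sum_u1/z_{uv}$, and symmetrically for rows, we also have
\begin{equation}\label{eq:lowinf}
 f^\to(A,B)\le\min\Bigl\{\max_{v\in B}\sum_{u\in A}\frac1{z_{uv}},\ \ \max_{u\in A}\sum_{v\in B}\frac1{z_{uv}}\Bigr\}.
\end{equation}

Define the \emph{influence} $\infl_S(y)$ of $y\in[n]$ as the sum of $1/z_e$ over the cells $e$ of $(S,\bar S)$ with endpoint $y$. Let $R_\theta(S)$ be the subrectangle of $(S,\bar S)$ formed by the elements of influence greater than $\theta$. Then
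\begin{equation}\label{eq:two}
 f_i(S)-f_i^\to(R_\theta(S))\le2\theta,
 \qquad\qquad
 \sum_S\mu(S)\sum_{y}\infl_S(y)\le2n^2.
\end{equation}
The first bound follows from~\eqref{eq:residual} and~\eqref{eq:lowinf}. In the second, each cell with $z_e>0$ contributes exactly $2$.

\paragraph{Scales.}
Let $L$ be the least power of two with $L\ge\max\{L_0,3\log_2n\}$, where $L_0$ is a large absolute constant. Set
\[
 \nu=L^{-60},\qquad \xi=L^{-130},\qquad \eta=L^{-200},\qquad \psi(a)=\min\{a^2/\xi,\ a,\ L\}.
\]
For $j\in\mathbb Z$, define
\begin{align*}
 \Delta_{ij}(S)&=f_i^\to(R_{L^j}(S))-f_i^\to(R_{L^{j+1}}(S)),
 \qquad E_j=\{e:\ L^{-2}\le L^jz_e\le2^L\},\\
 N_j&=\frac{|E_j|}L+\sum_S\mu(S)\sum_{y:\,\infl_S(y)>L^j}\min\{\infl_S(y),L^{j+2}\},\\
 M_j&=\sum_i\mu\bigl(\Delta_{ij}+L^j\psi(f_i/L^j)\bigr).
\end{align*}
The increments $\Delta_{ij}$ are nonnegative and sum over $j$ to $f_i$. A cell lies in at most $L$ of the sets $E_j$. For $a>0$, geometric summation shows that both $\sum_{j:L^j<a}\min\{a,L^{j+2}\}$ and $\sum_jL^j\psi(a/L^j)$ are $O(a)$. Therefore
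\begin{equation}\label{eq:budgets}
 \sum_jN_j=O(n^2),\qquad\qquad\sum_jM_j=O(m).
\end{equation}

\subsection{Chaining with identically distributed tests}\label{sec:chain}

Let $\Xi$ be a random state that determines $x$. Let $Z\in\R^m$ and $W$ be discrete functions of $\Xi$ with finite entropy. Let $\omega_1,\omega_2,\dots$ be i.i.d., finitely valued, and independent of $\Xi$. We call them \emph{batches}. Batch $\omega_a$ has the finitely valued \emph{answer} $\tau(\omega_a,\Xi)$, for a fixed function $\tau$. The observation $O_\ell$ consists of $W$, the first $2^\ell$ batches, and their answers. Put
\[
 h=H(\tau(\omega_1,\Xi)\mid\omega_1),\qquad
 \widehat Z_\ell=\E[Z\mid O_\ell],\qquad
 D_\ell=\E\|Z-\widehat Z_\ell\|_2^2.
\]

\begin{lemma}\label{lem:chain}
For every integer $r\ge0$,
\[
 \E\langle x,Z\rangle\le O(1)\,\Bigl(H(W)+h+2^{-r}H(Z)\Bigr)^{1/2}\Bigl(\E\|Z\|_2^2+\sum_{\ell=0}^r2^\ell D_\ell\Bigr)^{1/2}.
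\]
\end{lemma}

\begin{proof}
Define $O'_\ell$ and $\widehat Z'_\ell$ in the same way from $W$ and the next $2^\ell$ batches. Let $G_\ell$ be the entropy of the first $2^\ell$ answers given $W$ and the batches. The entropy of the batches themselves cancels in
\[
 J_\ell:=I(O_\ell;O'_\ell)=H(W)+2G_\ell-G_{\ell+1}.
\]
Since $G_0\le h$, the weighted sum of these quantities telescopes:
\begin{equation}\label{eq:pet}
 \sum_{\ell=0}^r2^{-\ell}J_\ell\le2H(W)+2h.
\end{equation}

Construct $U_0,\dots,U_r$, independently given $\Xi$, as follows. Use fresh batches to form a copy of $\widehat Z_\ell$. Then, looking only at this copy, draw $U_\ell$ from the conditional law of $\widehat Z'_\ell$ given $\widehat Z_\ell$. By data processing, $I(\Xi;U_\ell)\le I(\widehat Z_\ell;\widehat Z'_\ell)\le J_\ell$. The $L^2$ distance from $U_\ell$ to the copy equals that from $\widehat Z'_\ell$ to $\widehat Z_\ell$, which is at most $2\sqrt{D_\ell}$. So $\E\|Z-U_\ell\|_2^2\le9D_\ell$.

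Put $U_{-1}=0$, $D_{-1}=\E\|Z\|_2^2$, $U_{r+1}=Z$, and $J_{r+1}=H(Z)$, $J_{-1}=0$. Conditional independence gives $I(x;U_\ell,U_{\ell-1})\le J_\ell+J_{\ell-1}$. As $D_\ell$ is nonincreasing, $\E\|U_\ell-U_{\ell-1}\|_2^2\le36D_{\ell-1}$. By Lemma~\ref{lem:info}(a) and Cauchy--Schwarz,
\[
 \E\langle x,Z\rangle\le\sum_{\ell=0}^{r+1}\sqrt{72(J_\ell+J_{\ell-1})D_{\ell-1}}
 \le O(1)\Bigl(\sum_{\ell=0}^{r+1}2^{-\ell}J_\ell\Bigr)^{1/2}\Bigl(\sum_{\ell=-1}^r2^\ell D_\ell\Bigr)^{1/2}.
\]
Now apply~\eqref{eq:pet}.
\end{proof}

\subsection{The sketch and proof of Theorem~\ref{thm:main}}\label{sec:sketch}

Fix a scale $j$. Replacing each $f_i$ by $f_i/L^j$ and $\lambda_x$ by $L^j\lambda_x$ turns it into scale $0$, without changing $N_j$, $M_j$, or $\lambda_x(\Delta_{ij})$. We therefore take $j=0$ and write $\Delta_i,E,N,M$. By~\eqref{eq:two}, $0\le\Delta_i\le\min\{f_i,2L\}$.

An element $y$ is \emph{heavy} for $S$ if $\infl_S(y)>L^2$, and \emph{medium} if $1<\infl_S(y)\le L^2$. A cell of $R_1(S)$ is \emph{live} for $S$ if it has a medium endpoint. Live cells have $z_e\ge L^{-2}$. Every medium element is an endpoint of a cell with $L^{-2}\le z_e\le n$. So if $E$ is empty, there are no medium elements and all $\Delta_i$ vanish. We may thus assume $N\ge1/L$.

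\paragraph{The sample.}
Given $x$, let $\Pi$ be a Poisson process of points $(S,t)$, $t\in[0,1)$, with intensity $\eta\lambda_x\otimes dt$. Each point gets an independent \emph{mark} $X\subseteq[n]$. The mark contains all heavy elements of $S$, contains each medium element independently with probability $L^{-2}$, and contains nothing else. The state is $\Xi=(x,\Pi)$, including the marks. The target vector is
\[
 Z_i=\sum_{(S,t,X)\in\Pi}\Delta_i(S),\qquad\text{so that}\qquad\E[Z_i\mid x]=\eta\lambda_x(\Delta_i).
\]

\paragraph{Records.}
The \emph{record} of a point is $(\lfloor2^Lt\rfloor,\ R_1(S)\cap X,\ R_L(S)\cap X)$. Let $W$ be the multiset of records of the points with $X\ne\varnothing$.

\paragraph{Tests.}
For $e\in E$, split $[0,1)$ into $\lceil z_e\rceil$ equal intervals, the \emph{windows} of $e$. A \emph{test} is a pair $(e,J)$, where $J$ is a window of $e$. It returns one bit for each $\theta\in\{1,L\}$: whether some point with $t\in J$ has $e$ as a live cell of $R_\theta(S)$. A batch contains each test $(e,J)$ independently with probability $1-\exp(-1/(Lz_e))$, and its answer lists the bits returned.

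\begin{lemma}[Entropy]\label{lem:entropy}
We have $H(W)=O(\eta N/L)$, $H(Z)=O(\eta NL)$, and $h=O(\eta N\log L/L)$.
\end{lemma}

\begin{proof}
In the sum defining $N$, a heavy element contributes $L^2$ and a medium element at least $1$. Hence the expected total size of the marks is at most $\eta N/L^2$. We can write $W$ as a list with one entry per marked element. The entry gives its name, its side, whether it belongs to $R_L(S)$, the rounded time, and whether it starts a new record. Likewise, $Z$ is determined by a list of the elements of the rectangles $R_1(S)$, of expected length at most $\eta N$. Since $2^{-L}\le\eta N/L$, Lemma~\ref{lem:info}(b) gives the first two bounds.

For $e\in E$, let $p_e=\mu\{S:e\text{ is live for }S\}/z_e$. Charging each live cell to a medium endpoint gives $\sum_ep_e\le N$. Put $a_e=\eta z_e/\lceil z_e\rceil\in[\eta L^{-2},\eta]$. A test of $e$ has a nonzero answer with probability at most $a_ep_e$. Compare with the distribution that gives each nonzero answer probability $a_e/L$. This bounds the entropy of the answer by $O(a_e(p_e\log L+1/L))$. By subadditivity,
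\[
 h\le\sum_{e\in E}\frac{\lceil z_e\rceil}{Lz_e}\cdot O\Bigl(a_e\Bigl(p_e\log L+\frac1L\Bigr)\Bigr)=O\Bigl(\frac{\eta N\log L}{L}\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}[Decoding]\label{lem:decode}
Let $0\le\ell\le2\log_2L$ and $\sigma=2^\ell/L$. Then
\[
 D_\ell\le O(\eta)\Bigl(\frac ML+\sum_i\mu\bigl(\min\{f_i,1/\sigma\}^2\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r=2\log_2L$. Summing over the powers of two $\sigma\in[1/L,L]$, we have
\[
 \sum_\sigma\sigma\min\{a,1/\sigma\}^2=O(\min\{La^2,a,L\})=O(\psi(a)).
\]
So Lemma~\ref{lem:decode} gives $\sum_{\ell\le r}2^\ell D_\ell=O(\eta LM)$. Also,
\[
 \E[Z_i^2\mid x]=\eta\lambda_x(\Delta_i^2)+\eta^2\lambda_x(\Delta_i)^2\le3\eta L\,\lambda_x(\Delta_i),
\]
and hence $\E\|Z\|_2^2\le3\eta LM$. Lemmas~\ref{lem:chain} and~\ref{lem:entropy} yield $\E\langle x,Z\rangle=O(\eta\sqrt{NM\log L})$. Dividing by $\eta$, we obtain, for every scale $j$,
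\[
 \E\sum_ix_i\lambda_x(\Delta_{ij})\le O\bigl(\sqrt{N_jM_j\log L}\bigr).
\]
Sum over $j$, using Cauchy--Schwarz and~\eqref{eq:budgets}. The result is $\E\df(x)=O(\sqrt{n^2m\log L})$. Since $\log L=O(\log\log n)$, Lemma~\ref{lem:reduction} applies with $\Lambda=O(n^2\log\log n)$.
\end{proof}

\subsection{Proof of the decoding lemma}\label{sec:decode}

Fix a component and write $f=f_i$ and $\Delta=\Delta_i$. A \emph{core} of a rectangle $R$ is a subrectangle $Q$ with at most $L^{16}$ elements and $f^\to(Q)\ge f^\to(R)-4/L$.

\begin{claim}\label{clm:core}
Let $\theta\in\{1,L\}$ and $R=R_\theta(S)$, and let $X$ be a random mark for $S$. If $R$ has no core, then $\Pr[f^\to(R\cap X)<\xi]<2^{-L}$.
\end{claim}

\begin{proof}
Write $R=(A,B)$ and suppose the probability is at least $2^{-L}$. Put $s=L^3$. Take independent copies $A_1,\dots,A_s$ of $A\cap X$ and $B_1,\dots,B_s$ of $B\cap X$. The sets $A\cap X$ and $B\cap X$ are independent, so two applications of Jensen's inequality give
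\[
 \Pr[f^\to(A_a,B_b)<\xi\text{ for all }a,b]\ge(2^{-L})^{s^2}=2^{-L^7}.
\]
Let $U$ be the set of elements of $R$ that lie in no copy. Only medium elements can belong to $U$, and they do so independently with probability at most $e^{-L}$. As $n\le2^{L/3}$,
\[
 \Pr[|U|\ge L^6]\le(ne^{-L})^{L^6}<2^{-L^7}.
\]
So in some outcome $|U|<L^6$ and, by subadditivity, $f^\to(A\setminus U,B\setminus U)\le s^2\xi\le1/L$.

Let $U^+$ consist of $U$ and all elements joined to an element of $U$ by a cell of $R$ with $z_e\le L^7$. A medium element has at most $L^9$ such cells, so $|U^+|\le L^{16}$. For $v\in B\cap U$, the second bound in~\eqref{eq:lowinf} gives $f^\to(A\setminus U^+,v)\le L^{-7}$. Therefore
\[
 f^\to(A\setminus U^+,B)\le f^\to(A\setminus U,B\setminus U)+|U|L^{-7}\le2/L.
\]
Symmetrically, $f^\to(A,B\setminus U^+)\le2/L$. By~\eqref{eq:residual}, $R\cap U^+$ is a core.
\end{proof}

A point $(S,t,X)$ is \emph{significant} if $f(S)\ge\xi$. We call $\Pi$ \emph{clean} if the following hold.
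\begin{enumerate}[label=\textbf{(C\arabic*)},leftmargin=*]
\item For each significant point $(S,t,X)$, the sum of $f(\tilde S)\min\{2^L,1/|t-\tilde t|\}$ over all other points $(\tilde S,\tilde t,\tilde X)$ is at most $\nu$. In particular, the other points have total $f$-value at most $\nu$.
\item The insignificant points have total $f$-value at most $\nu$.
\item For each significant point and each $\theta\in\{1,L\}$, either $f^\to(R_\theta(S)\cap X)\ge\xi$ or $R_\theta(S)$ has a core.
\end{enumerate}

\begin{claim}\label{clm:clean}
The probability that $\Pi$ is not clean is $O(\eta L^{-3}\mu(\psi(f)))$.
\end{claim}

\begin{proof}
Condition on $x$ and put $b=\eta\lambda_x(\psi(f))$. The expected number of significant points is at most $b/\xi$. For a fixed point, the sum in (C1) over an independent copy of $\Pi$ has mean $O(\eta L)$, because $\lambda_x(f)\le1$. By the Mecke formula and Markov's inequality, (C1) fails with probability $O(b\eta L/(\xi\nu))=O(bL^{-9})$.

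The total in (C2) has mean at most $\eta\le\nu/2$ and variance $\eta\lambda_x(f^2\one[f<\xi])\le\xi b$. By Chebyshev's inequality, (C2) fails with probability at most $4\xi b/\nu^2=4bL^{-10}$. By Claim~\ref{clm:core}, (C3) fails with probability at most $2^{1-L}b/\xi$. Average over $x$.
\end{proof}

Let $\Pi'$ be a conditionally independent copy of $\Pi$ given $O_\ell$, and let primes denote quantities computed from $\Pi'$. The pair $(\Pi,\Pi')$ is exchangeable. Almost surely, the two processes have the same records $W$ and give the same answers to every test performed. Each test $(e,J)$ is performed with probability $1-\exp(-\sigma/z_e)$, independently of the other tests and of $\Pi$.

The \emph{leader} of $\Pi$ is the point with the largest $f$-value, with ties broken by time. Let $\varphi_\theta=f^\to(R_\theta(S))$ for the leader's set $S$, and let $\varphi_\theta=0$ if $\Pi$ is empty.

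\begin{claim}\label{clm:compare}
Fix $\theta\in\{1,L\}$. There is a random variable $\err\ge0$ with $\E[\err^2\mid\Pi]\le64/\sigma^2$ such that, whenever $\Pi$ and $\Pi'$ are both clean,
\[
 \varphi_\theta-\varphi'_\theta\le\err+O(1/L).
\]
\end{claim}

\begin{proof}
If $\Pi$ is not clean or has no significant point, take $\err=0$. Otherwise let $(S,t,X)$ be the leader and put $R=R_\theta(S)$.

\smallskip\noindent\textbf{Step 1: Matching the leader.}
Using only $\Pi$, we choose a subrectangle $Q$ of $R$, a set $Y$ of elements of $Q$, and a set of \emph{usable} cells of $Q$. If $\Pi'$ is clean, we also choose a point $\pi'=(S',t',X')$ of $\Pi'$, with rectangle $R'=R_\theta(S')$, and a number $b(\tilde\pi)$ for every other point $\tilde\pi=(\tilde S,\tilde t,\tilde X)$ of $\Pi'$. These choices will have four properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item We have $\varphi_\theta\le f^\to(Q)+4/L$ and $\varphi'_\theta\ge f^\to(R')-\nu$. Each element of $Q$ outside $Y$ belongs to $R'$, on the same side.
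\item Usable cells are live for $S$ and lie in $E$. At each $y\in Y$, the sum of $1/z_e$ over usable cells is at most $L^{18}$.
\item In a row or column certificate of $Q$, the unusable cells with an endpoint in $Y$ have total weight at most $1/L$.
\item We have $\sum_{\tilde\pi\ne\pi'}b(\tilde\pi)f(\tilde S)\le L^{33}\nu$. If $e$ is usable and $t,\tilde t$ lie in the same window of $e$, then $z_e\le b(\tilde\pi)$.
\end{enumerate}

\emph{Case 1: $f^\to(R\cap X)\ge\xi$.} Let $Q=R$, let $Y$ be its medium elements, and call a cell usable if it is live and $z_e\le2^L$. Property (ii) holds by the definition of medium. Property (iii) follows from~\eqref{eq:entry}, since $n^22^{-L}\le1/L$.

Let $\pi'$ be a point with the same record as the leader. Then $R'$ contains $R\cap X$, so it contains the heavy elements of $R$, and $\pi'$ is significant. If $\pi'$ is not the leader of $\Pi'$, then (C1) at $\pi'$ gives $f(S')\le\nu$. This proves (i). Put $b(\tilde\pi)=2\min\{2^L,1/|t'-\tilde t|\}$. If $t,\tilde t$ share a window of a usable cell $e$, then $z_e\le\min\{2^L,1/|t-\tilde t|\}\le b(\tilde\pi)$, because $|t-t'|\le2^{-L}$. Together with (C1), this proves (iv).

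\emph{Case 2: $f^\to(R\cap X)<\xi$.} By (C3), $R$ has a core $Q$. Let $Y$ be all its elements, and call a cell usable if it is live and $z_e\le L^{33}$. Property (ii) holds because $Q$ has at most $L^{16}$ elements and live cells have $1/z_e\le L^2$. An unusable cell $(u,v)$ either has $z_{uv}>L^{33}$ or has two heavy endpoints. In the latter case it is a cell of $R\cap X$, so $f^\to(u,v)<\xi$. There are at most $L^{32}$ cells, so~\eqref{eq:entry} gives (iii).

Let $\pi'$ be the leader of $\Pi'$; if $\Pi'$ is empty, take $R'=(\varnothing,\varnothing)$. Put $b\equiv L^{33}$. Property (i) is immediate. Property (iv) follows from (C1) if $\pi'$ is significant, and from (C2) otherwise.

\smallskip\noindent\textbf{Step 2: Columns that escape the tests.}
Write $Q=(A,B)$. Fix a column certificate $\gamma$ of $Q$, with $\beta_v$ and $c_v$ as in Section~\ref{sec:cert}. For $v\in B\cap Y$, let $\beta^*_v$ be the weight of the usable cells in column $v$; columns with $\beta^*_v=0$ can be ignored. Call a usable cell $e$ of this column \emph{strong} if
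\[
 \gamma_ez_e\ge\beta^*_v/(2L^{18}).
\]
By (ii), the other usable cells have weight at most $\beta^*_v/2$. Since $\gamma_e\le c_v/z_e$, the sum of $1/z_e$ over the strong cells is at least $\beta^*_v/(2c_v)$.

Say that $v$ \emph{escapes} if no strong cell of its column is tested in the window containing $t$. Given $\Pi$, this has probability at most $\exp(-\sigma\beta^*_v/(2c_v))$. Let $\err_B$ be the sum of $\beta^*_v$ over escaping columns. Minkowski's inequality and~\eqref{eq:cv} give
\[
 \E[\err_B^2\mid\Pi]^{1/2}\le\sum_v\beta^*_v\exp\Bigl(-\frac{\sigma\beta^*_v}{4c_v}\Bigr)\le\sum_v\frac{4c_v}\sigma\le\frac4\sigma.
\]

\smallskip\noindent\textbf{Step 3: Columns explained by other points.}
Write $R'=(A',B')$. By (i), $B\setminus B'\subseteq Y$. Suppose $v\in B\setminus B'$ does not escape, and let $(u,v)$ be a strong cell tested in the window containing $t$. The leader makes bit $\theta$ of this test positive in $\Pi$, so it is positive in $\Pi'$. Hence some point $\tilde\pi$ of $\Pi'$ in that window has $(u,v)$ as a cell of $R_\theta(\tilde S)$. It is not $\pi'$, since $v\notin B'$. Assign $v$ to $\tilde\pi$. By strength and (iv),
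\[
 \beta^*_v\le2L^{18}\,b(\tilde\pi)\,\gamma_{uv},\qquad\text{where }u\in\tilde S\text{ and }v\notin\tilde S.
\]
By~\eqref{eq:cert}, the columns assigned to $\tilde\pi$ have total $\beta^*$-weight at most $2L^{18}b(\tilde\pi)f(\tilde S)$. Summing over $\tilde\pi$ and using (iii) and (iv), we get
\[
 \beta(B\setminus B')\le\err_B+2L^{51}\nu+1/L\le\err_B+2/L.
\]
The same argument with a row certificate gives $\alpha(A\setminus A')\le\err_A+2/L$, where $\err_A$ obeys the same moment bound. Put $\err=\err_A+\err_B$. By monotonicity and~\eqref{eq:loss},
\[
 f^\to(R')\ge f^\to(A\cap A',B\cap B')\ge f^\to(Q)-\err-4/L.
\]
Property (i) finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
Let $Z^*=\varphi_1-\varphi_L\in[0,2L]$ be the leader's contribution to $Z_i$. Given $x$, the probability that $\Pi$ has a point of $f$-value at least $a$ is at most $\eta/a$. Expand $(Z_i-Z^*)^2$ into diagonal and off-diagonal terms and use the Mecke formula. Since $\Delta\le f$ and $\lambda_x(f)\le1$,
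\[
 \E[(Z_i-Z^*)^2\mid x]\le\eta\sum_{S:f(S)>0}\lambda_x(S)\Delta(S)^2\frac\eta{f(S)}+\eta^2\lambda_x(\Delta)^2\le2\eta^2\lambda_x(\Delta).
\]
By exchangeability,
\[
 \E(Z^*-Z^{*\prime})^2\le4\sum_{\theta\in\{1,L\}}\E\min\{2L,(\varphi_\theta-\varphi'_\theta)_+\}^2.
\]
By Claim~\ref{clm:clean}, the outcomes in which $\Pi$ or $\Pi'$ is not clean contribute $O(\eta\mu(\psi(f))/L)$. In the other outcomes, $(\varphi_\theta-\varphi'_\theta)_+$ is at most $\err+O(1/\sigma)$ by Claim~\ref{clm:compare}, since $\sigma\le L$. It is also at most the leader's $f$-value. Conditioning on $\Pi$, we see that these outcomes contribute at most
\[
 O(1)\,\E\sum_{(S,t,X)\in\Pi}\min\{f(S),1/\sigma\}^2=O(\eta)\,\mu\bigl(\min\{f,1/\sigma\}^2\bigr).
\]
Combining the estimates gives
\[
 \E(Z_i-Z'_i)^2\le O(\eta)\Bigl(\frac{\mu(\Delta+\psi(f))}L+\mu\bigl(\min\{f,1/\sigma\}^2\bigr)\Bigr).
\]
Sum over $i$ and use $2D_\ell=\E\|Z-Z'\|_2^2$.
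\end{proof}

\section{Optimal Sparsifiers for Structured Families}\label{sec:special}

\begin{theorem}\label{thm:special}
Let $\eps\in(0,1)$. Every sum of polyhedral seminorms on $\R^d$ has an $\eps$-sparsifier of size $O(d/\eps^2)$, valid on all of $\R^d$. Consequently, a sum of nonnegative submodular functions on $[n]$ has an $\eps$-sparsifier of size
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $O(n/\eps^2)$, if all components are monotone or all are symmetric;
\item $O(n^2/\eps^2)$, if each component is a nonnegative combination of directed hyperedge cuts.
\end{enumerate}
\end{theorem}

Reis and Rothvoss treat the seminorms $|\langle a_i,\cdot\rangle|$. We use two results from their proof~\cite[Sections 4 and 5]{RR26}.
\begin{enumerate}[label=\textbf{(R\arabic*)},leftmargin=*]
\item Let $\phi:[-1,1]^m\to\R_{\ge0}$ be convex in each variable separately, positive on the open negative orthant, and satisfy $\phi(\rho x)=\rho^d\phi(x)$ for $\rho\in[0,1]$. Then $\Pr[\phi(x)>0]\ge e^{-2d}$.
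\item Let $p,\delta\in(0,1/2]$ and $m\ge\delta^{-2}\log_2(1/p)$. Let $[-\delta,\delta]^m\subseteq\mathcal K\subseteq[-1,1]^m$ be a convex body whose section by each coordinate subspace $\R^I$ has volume at least $p2^{|I|}$. Then $\vol(\mathcal K\cap-\mathcal K)\ge2^{-5m}$.
\end{enumerate}

\begin{proof}
Write $K\ominus P=\{y:y+P\subseteq K\}$. We first recall why $s\mapsto\vol(K\ominus sP)$ is convex on $[0,\infty)$, for polytopes $K$ and $P\ni0$. If $K=\{y:\langle a_j,y\rangle\le b_j\}$ with distinct unit vectors $a_j$, then $K_s=K\ominus sP$ is obtained by replacing $b_j$ with $b_j-sh_P(a_j)$, where $h_P$ is the support function. While $K_s$ has interior, the derivative of its volume is $-d\,V(K_s,\dots,K_s,P)$, by the facet formula for mixed volumes~\cite{Sch}. Mixed volumes are nonnegative and monotone, so this derivative is nonpositive and nondecreasing. The volume is continuous and vanishes afterwards, which proves convexity.

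The rest follows~\cite{RR26}. Write the seminorms as $h_{P_i}$ for origin-symmetric polytopes $P_i$, and let $P=\sum_iP_i$. Taking volume in the span of $P$, set
\[
 \phi(x)=\vol\Bigl(P\ominus\sum_i(1+x_i)P_i\Bigr).
\]
Since $K\ominus(A+B)=(K\ominus A)\ominus B$, this function is separately convex. The same identity and $P\ominus(1-\rho)P=\rho P$ show that it is homogeneous of degree at most $d$. It is positive on the open negative orthant. If $\phi(x)>0$, the symmetric convex set above contains $0$, so $\sum_ix_ih_{P_i}\le0$. By (R1), this has probability at least $e^{-2d}$, and the same holds for every subfamily.

Thus, for $m\ge12d$, (R2) applies with $\delta=\sqrt{3d/m}$ to $\mathcal K=\{x\in[-1,1]^m:\sum_ix_ih_{P_i}\le\delta h_P\}$. Step 3 in the proof of Lemma~\ref{lem:reduction}, applied to $\mathcal K\cap-\mathcal K$, gives size $O(d/\eps^2)$.

For (a), put $g=f-f(\varnothing)$. If $f$ is monotone, then $g(S)$ is the value at $\one_S$ of $y\mapsto\max_\beta\sum_v\beta_v|y_v|$, where $\beta$ ranges over the bases of $g$. If $f$ is symmetric, the Lov\'asz extension of $g$ is a polyhedral seminorm~\cite{JLLS}. One extra coordinate, set to $1$, accounts for $f(\varnothing)$. For (b), the cut function of $(H,T)$ is the value of $y\mapsto\max_{(u,v)\in H\times T}|y_{uv}|$ at $\one_{S\times\bar S}\in\R^{n\times n}$, and nonnegative combinations of seminorms are seminorms.
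\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ with the following property. Let $k\le n$ and $2^{-ck}\le\eps\le c$. There are nonnegative submodular functions on $[n]$ for which every $w$ satisfying~\eqref{eq:def} on all sets with $|S|\le k$ has size $\Omega(nk/\eps^2)$. If $\eps\ge k^{-1/2}$, the components can be taken to be cut functions of directed hyperedges with three vertices.
\end{theorem}

The proof places $\Omega(n)$ independent copies of a monotone instance on one ground set. The next lemma supplies that instance, and also shows that Theorem~\ref{thm:special}(a) is tight for monotone functions. Tightness for symmetric functions is known from graphs~\cite{ACK}.

\begin{lemma}\label{lem:monotone}
There is $c'>0$ such that, for $2^{-c'd}\le\eps\le c'$, some sum of monotone submodular functions on $[d]$ needs $\eps$-sparsifiers of size $\Omega(d/\eps^2)$. If $\eps\ge(3d)^{-1/2}$, the components can have the form $\one[B\cap\{v,v'\}\ne\varnothing]$.
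\end{lemma}

\begin{proof}
Put $q=\lfloor(70\eps)^{-2}\rfloor$. For small $c'$, we have $q\ge1$ and $d$ is large. Let $\Omega$ be a multiset of at most $(2q)^4$ vectors in $\{\pm1\}^q$ whose uniform distribution is unbiased and $4$-wise independent. Suppose a matrix $y\in\R^{p\times q}$, with rows $y_a$, has $t$ entries equal to $-1$. The fourth moment method gives
\begin{equation}\label{eq:khin}
 \max_{s\in\{\pm1\}^p,\ \omega\in\Omega}s^\top y\omega
 \ge\sum_a\E_\omega|\langle y_a,\omega\rangle|
 \ge\sum_a\frac{\|y_a\|_2}{\sqrt3}\ge\frac t{\sqrt{3q}}.
\end{equation}
We apply this to $y=w-\one$, so that $t$ counts deleted components. If the left side is at most $20\eps pq$, then $t\le pq/2$.

\smallskip\noindent\textbf{Large $\eps$.}
Suppose $\eps\ge(3d)^{-1/2}$, so that $2q\le d$. Take $\lfloor d/2q\rfloor$ disjoint copies of $K_{q,q}$, with the component $\one[B\cap\{v,v'\}\ne\varnothing]$ for each edge $vv'$. For $B$ inside one copy, the error $e(B)$ of the sparsifier has absolute value at most $\eps q^2$. For $B,B'$ on opposite sides, the sum of $y$ over $B\times B'$ equals $e(B)+e(B')-e(B\cup B')$. Splitting by signs gives $|s^\top y\omega|\le12\eps q^2$. So at least half the edges of each copy survive, and there are $\Omega(dq)$ edges.

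\smallskip\noindent\textbf{Small $\eps$.}
We use truncations in the style of Balcan and Harvey~\cite{BH}. Put $r=\lfloor d/2\rfloor$ and $\kappa=d/20$. The Gilbert--Varshamov argument gives $2^{\lfloor d/4\rfloor}$ sets $C_j\subseteq[d]$ of size $r$ with pairwise intersections at most $r-2\kappa$. For a set $J$ of indices, let
\[
 g_J(B)=\min\Bigl\{|B|,\ r,\ \min_{j\in J}\bigl(|B\setminus C_j|+r-\kappa\bigr)\Bigr\}.
\]
This function is nonnegative and monotone, and $g_J(C_j)=r-\kappa\one[j\in J]$.

To see that it is submodular, let the terms $u$ and $u'$ attain the minimum at $B$ and $B'$. If the marginals of $u$ dominate those of $u'$, then $u(B)+u'(B')\ge u(B\cap B')+u'(B\cup B')$; the reverse case is symmetric. Otherwise the two terms come from indices $j\ne j'$, and
\[
 u(B)+u'(B')\ge|B\cap B'|-|C_j\cap C_{j'}|+2r-2\kappa\ge|B\cap B'|+r.
\]
In each case the right side is at least $g_J(B\cap B')+g_J(B\cup B')$.

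Let $p=\lfloor d/8\rfloor$. For small $c'$, there are enough indices to give each $(s,\omega)\in\{\pm1\}^p\times\Omega$ its own set $C_{s,\omega}$. For $(a,b)\in[p]\times[q]$, take the component $g_J$ with $J=\{(s,\omega):s_a\omega_b=1\}$. Its value at $C_{-s,\omega}$ minus its value at $C_{s,\omega}$ is $\kappa s_a\omega_b$. The error of the sparsifier at each of these sets is at most $\eps rpq$. Hence $|s^\top y\omega|\le2\eps rpq/\kappa\le20\eps pq$, and at least $pq/2=\Omega(d/\eps^2)$ components survive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d=\lfloor k/2\rfloor$, and take functions $g_i$ on $[d]$ from Lemma~\ref{lem:monotone}. For every $u\in[n]\setminus[d]$ and every $i$, put
\[
 f_{u,i}(S)=\one[u\in S]\,g_i([d]\setminus S).
\]
The second factor is nonnegative, nonincreasing, and submodular in $S$. So all marginals of $f_{u,i}$ are nonincreasing, and $f_{u,i}$ is submodular. If $g_i(B)=\one[B\cap\{v,v'\}\ne\varnothing]$, it is the cut function of the hyperedge $(\{u\},\{v,v'\})$.

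The query $\{u\}\cup([d]\setminus B)$ has size at most $k$. On it, $f_{u,i}$ equals $g_i(B)$, and the components with $u'\ne u$ vanish. Hence, for each of the at least $n/2$ choices of $u$, the weights $(w_{u,i})_i$ sparsify $\sum_ig_i$. Each choice therefore accounts for $\Omega(k/\eps^2)$ nonzero weights.
\end{proof}

\appendix

\section{Preprocess}\label{sec:pre}

We use the normalization of~\cite{BCCHZ}. Add two new elements $a,b$. Let $g_i(T)=f_i(T\cap[n])$, except that $g_i$ is zero on the empty set and on the full set. Neither of these sets belongs to an incomparable pair, so lowering their values preserves submodularity. Since $g_i(S\cup\{a\})=f_i(S)$ for $S\subseteq[n]$, a sparsifier of $\sum_ig_i$ also sparsifies $\sum_if_i$.

\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Monotonicity and vanishing follow from the definition and the normalization. Taking the union and the intersection of two minimizers gives
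\[
 f^\to(A_1,B_1)+f^\to(A_2,B_2)\ge f^\to(A_1\cup A_2,B_1\cap B_2)+f^\to(A_1\cap A_2,B_1\cup B_2).
\]
Submodularity in each argument and~\eqref{eq:cross} are special cases. Subadditivity in each argument and monotonicity give~\eqref{eq:residual}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:info}]
For (a), let $a>0$ and $G=a\langle x,\phi(U)\rangle-a^2\|\phi(U)\|_2^2/2$. If $x$ and $U$ were independent, Hoeffding's lemma would give $\E e^G\le1$. The Donsker--Varadhan inequality therefore gives $\E G\le I(x;U)$. Optimize over $a$. For (b), compare with the distribution in which the list has length $k$ with probability $(1-2^{-L})2^{-Lk}$ and its entries are uniform.
\end{proof}

\end{document}
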